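\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introjoin}{Theorem \ref{join}}
\newtheorem*{introsusp}{Theorem \ref{susp}}

\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{ej}[lema]{Example}

\newcommand{\kk}{\mathcal{K}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\yields}{\rightsquigarrow}

\begin{document}

\title[Vertex duplications and collapsible joins]{Vertex duplications, simple homotopy types \\ and collapsible joins}
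\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the expansions of simple homotopy theory can be replaced by a single one-point move, the duplication of a vertex. In particular, a finite simplicial complex is contractible if and only if it becomes collapsible after duplicating vertices. We use this to settle Welker's question of whether a collapsible join must have a collapsible factor. The answer is negative, and we determine all the pairs of homotopy types which occur as the factors of a collapsible join. We also construct non-collapsible complexes with collapsible suspension, and prove that a finite space is homotopically trivial if and only if it is homotopy equivalent to a collapsible one.
\end{abstract}

\maketitle

\section{Introduction}

Whitehead's theory of simple homotopy types \cite{Whi} rests on two moves, the elementary collapse and the elementary expansion. Collapses alone do not suffice, since the Dunce hat is contractible and has no free faces \cite{Zee}. It is then natural to look for a standard construction which supplies all the necessary expansions at once. Dierker \cite{Die} and Lickorish \cite{Lic} found one: if $K$ is contractible, the polyhedron $|K|\times I^q$ is collapsible for large $q$. Adiprasito and Benedetti \cite{AB} later proved that the cell complex $K\times I^q$ need not be subdivided, as Oliver had conjectured. A different approach comes from finite topological spaces. Stong's beat points \cite{Sto}, and the weak points and $\gamma$-points of Barmak and Minian \cite{BM1,BM2}, describe deformations in which a single point is added or removed at each step.

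One of the problems considered in \cite{BM2} concerns joins. If $K$ or $L$ is collapsible, so is $K*L$, and Welker asked in 1999 whether the converse holds \cite[(4.1)]{Wel}. The corresponding statement is true for non-evasiveness \cite{Wel}, for strong collapsibility \cite{BM3} and for collapsibility of finite spaces \cite[Proposition 3.8]{BM2}. For simplicial collapsibility the question is recorded as open in \cite{BM2,BM3}, and we know of no later solution.

In this paper we answer Welker's question by means of a general result on one-point moves. The \textit{$n$-th multiple} $nK$ of a complex $K$, considered in \cite{BM3}, is obtained by replacing each vertex by $n$ copies of it. A set of copies is a simplex when the corresponding vertices form a simplex of $K$. The complex $nK$ contains $K$ and has the same strong homotopy type. Nevertheless, passing to multiples is enough to simulate every formal deformation.

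\begin{intromain}
Let $L$ be a subcomplex of $K$. The inclusion $L\hookrightarrow K$ is a simple homotopy equivalence if and only if $nK\searrow L$ for some $n$.
\end{intromain}

Thus $K$ is contractible if and only if some $nK$ is collapsible. The proof begins with the construction of Dierker and Lickorish. The new point is that both products with an interval and stellar subdivisions can be reproduced inside multiples. Unlike products with cubes, multiples commute with joins, and this leads to the following classification.

\begin{introjoin}
For any two complexes $K$ and $L$ the following are equivalent.
\begin{enumerate}
\item $nK*nL$ is collapsible for some $n$.
\item $K*L$ is contractible.
\item One of $K$, $L$ is acyclic, or all their reduced homology groups are finite and the orders of $\rH_i(K)$ and $\rH_j(L)$ are coprime for all $i,j$.
\end{enumerate}
\end{introjoin}

So the factors of a collapsible join need not even be acyclic. When $K$ is simply connected, we prove that $L$ can be left untouched (Theorem \ref{onefactor}). This fails in general: a complex with collapsible suspension must be contractible (Proposition \ref{rigid}). However, it need not be collapsible. We construct explicit contractible $3$-dimensional complexes $K_{m,s}$ with the following property.

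\begin{introsusp}
For every $k\ge 0$, the $k$-fold suspension of $K_{m,s}$ is collapsible if and only if $m\le 2^ks$.
\end{introsusp}

The same complexes show that every complex is a factor of a collapsible join whose other factor is not collapsible. They include a collapsible join of dimension $4$ with no collapsible factor, and we prove that there is none of smaller dimension.

In the last section we return to finite spaces. We show that every homotopically trivial finite space becomes collapsible after adding beat points, and we characterize $\gamma$-points in terms of simplicial collapses.

\section{Preliminaries}

In this section we fix the notation and recall the results that will be used. General references are \cite{Coh,RS} for polyhedra and \cite{BM1,BM2} for finite spaces.

Complexes are finite simplicial complexes with at least one vertex. The empty set is regarded as a simplex of dimension $-1$, and $\{\emptyset\}$ is allowed as a subcomplex. We write $\sigma\tau$ for the union of disjoint simplices, $vK$ for a cone, $\st_K(\sigma)$ for the closed star, and $f_i(K)$ for the number of $i$-simplices. If $L$ is a subcomplex of $K$, then $K\sm L$ is the set of simplices of $K$ which are not in $L$. A set $S$ of simplices is \textit{paired by} a vertex $v$ if $\sigma\cup\{v\}$ and $\sigma\sm\{v\}$ belong to $S$ for every $\sigma\in S$.

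\begin{lema}\label{basic}
\begin{enumerate}
\item[]
\item[(a)] If $L$ is a subcomplex of $K$ and $K\sm L$ is paired by a vertex $v$, then $K\searrow L$.
\item[(b)] If $K\searrow L$ and $K\cap M\subseteq L$, then $K\cup M\searrow L\cup M$.
\item[(c)] If a non-empty simplex $\sigma\in K$ has a collapsible link, then $K$ collapses to the subcomplex of simplices which do not contain $\sigma$.
\end{enumerate}
\end{lema}
\begin{proof}
For (a), remove the pairs $\tau\subset v\tau$ in order of decreasing dimension. For (b), use the same elementary collapses. For (c), multiply by $\sigma$ a collapse of the link to a vertex $w$, and then remove the pair $\sigma\subset\sigma w$.
\end{proof}

An \textit{elementary polyhedral collapse} passes from a compact polyhedron $X\cup E$ to $X$, where $E$ is a PL ball and $F=E\cap X$ is a face of $E$. This means that $(E,F)$ is PL homeomorphic to $(F\times I,F\times 0)$ and $F$ is a ball. Polyhedral collapses are preserved by taking the product with $I$, and $X\times I\searrow X\times 0\cup F\times I$ for every subpolyhedron $F\subseteq X$. We need two classical results. For the first see \cite[Appendix B]{RS}, and for the second \cite[Theorem 7]{Whi} or \cite[Chapter III]{Gla}.

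\begin{teo}[Whitehead]\label{whitehead}
Let $L$ be a subcomplex of $K$.
\begin{enumerate}
\item[(a)] The inclusion is a simple homotopy equivalence if and only if $|K|$ can be transformed into $|L|$ by a finite sequence of elementary polyhedral collapses and expansions which leave $|L|$ fixed.
\item[(b)] If $|K|$ collapses polyhedrally to $|L|$, then some iterated stellar subdivision of $K$ collapses simplicially to the induced subdivision of $L$.
\end{enumerate}
\end{teo}

Every homotopy equivalence between simply connected complexes is simple \cite{Coh}. The augmented chain complex of $K*L$ is the tensor product of those of $K$ and $L$, with degrees shifted by one. Moreover, $K*L$ is simply connected if $K$ or $L$ is connected \cite{Mil}.

Finite $T_0$-spaces are identified with finite posets. For $x\in X$, let $U_x$ be the set of points $y\le x$. We denote by $\hat U_x$ and $\hat F_x$ the sets of points strictly below and strictly above $x$, and by $\hat C_x$ their union. The point $x$ is a \textit{weak point} if $\hat U_x$ or $\hat F_x$ is contractible, and a \textit{$\gamma$-point} if $\hat C_x$ is homotopically trivial. A \textit{collapse} of finite spaces is a sequence of removals of weak points. Two spaces are \textit{simply equivalent} if they are related by collapses and their inverses. This holds in particular when they are homotopy equivalent.

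We write $\kk(X)$ for the complex of chains of $X$, which is weakly equivalent to $X$, and $\xx(K)$ for the poset of non-empty simplices of $K$. The barycentric subdivision of $X$ is $\sd X=\xx(\kk(X))$.

\begin{teo}[\cite{BM1}]\label{bm}
If $K\searrow L$, then $\xx(K)\searrow\xx(L)$. Two finite $T_0$-spaces $X$, $Y$ are simply equivalent if and only if $\kk(X)$ and $\kk(Y)$ have the same simple homotopy type.
\end{teo}

\section{Duplications and simple homotopy types}

In this section we study the complexes which can be reached from a given one by first duplicating vertices and then collapsing.

\begin{defi}
A \textit{blow-up} of $K$ is a complex $B\supseteq K$ together with a retraction $\pi$ of its vertex set onto that of $K$, such that a set of vertices is a simplex of $B$ if and only if its image is a simplex of $K$. The vertices outside $K$ are called \textit{new}, and a new vertex $w$ \textit{lies over} $\pi(w)$. We write $K\yields M$ if some blow-up of $K$ collapses to $M$.
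\end{defi}

A blow-up is determined by its new vertices and the vertices they lie over. New vertices will always be chosen different from all those used before. The simplest example is the \textit{duplication} of a vertex $v$,
$$K_v=K\cup v'\st_K(v).$$
The multiple $nK$ is the blow-up with $n-1$ new vertices over each vertex. A blow-up of a blow-up of $K$ is again a blow-up of $K$.

\begin{lema}\label{fibres}
Let $B$ be a blow-up of $K$ and let $A$ be a subcomplex of $K$.
\begin{enumerate}
\item[(a)] $B\searrow K\cup\pi^{-1}(A)$. In particular $B\searrow K$.
\item[(b)] If $K\searrow A$, then $B\searrow\pi^{-1}(A)$.
\end{enumerate}
\end{lema}
\begin{proof}
Let $w_1,\ldots,w_r$ be the new vertices. Let $B_j$ be the union of $\pi^{-1}(A)$ with the full subcomplex of $B$ spanned by $K$ and $w_1,\ldots,w_j$. Every simplex of $B_j\sm B_{j-1}$ contains $w_j$, so adding or deleting $\pi(w_j)$ does not change its image in $K$. Hence $B_j\sm B_{j-1}$ is paired by $\pi(w_j)$, and (a) follows.

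For (b), we may assume that $K\sm A=\{\tau,v\tau\}$. Then $B\sm\pi^{-1}(A)$ is paired by $v$.
\end{proof}

Given a blow-up $B$ of $K$, the multiple $nK$ is a blow-up of $B$ for all large $n$, up to renaming new vertices. Therefore $K\yields M$ implies that $nK\searrow M$ for all large $n$.

\begin{lema}\label{trans}
If $K\yields M$ and $M\yields M_1$, then $K\yields M_1$. Moreover, suppose that $Z$ is a set of vertices common to $K$ and $M$, and that neither of the two blow-ups has a new vertex over $Z$. Then the same is true of the resulting blow-up of $K$.
\end{lema}
\begin{proof}
Let $B\searrow M$ and $B_1\searrow M_1$ be the two blow-ups. Add the new vertices of $B_1$ to $B$, over the same vertices as before. This gives a blow-up $B_2$ of $B$, and hence of $K$, in which the preimage of $M$ is $B_1$. By Lemma \ref{fibres}(b), $B_2\searrow B_1\searrow M_1$. The last assertion is clear from the construction.
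\end{proof}

\begin{lema}\label{cone}
Let $F\subseteq K$ be a subcomplex which is a cone with apex $v$. Then $K_v\searrow K\cup v'F\searrow K$.
\end{lema}
\begin{proof}
The sets $\{v'\eta \mid \eta\in\st_K(v)\sm F\}$ and $\{v'\eta \mid \eta\in F\}$ are both paired by $v$.
\end{proof}

The next two lemmas show that duplications account for cylinders and for stellar subdivisions.

\begin{lema}\label{prism}
There is a triangulation $P$ of $|K|\times I$, containing $K$ as $K\times 0$, such that $K\yields P$.
\end{lema}
\begin{proof}
Let $v_1,\ldots,v_k$ be the vertices of $K$, and put $P_0=T_0=K$. Let $T_i$ be the complex $T_{i-1}$ with $v_i$ renamed $v_i'$, and let $P_i=P_{i-1}\cup v_i'\st_{T_{i-1}}(v_i)$. Inductively $T_i\subseteq P_i$, and $P_{i-1}\yields P_i$ by Lemma \ref{cone}. The complex $P_k$ is generated by the simplices $v'_{i_1}\cdots v'_{i_j}v_{i_j}\cdots v_{i_d}$, where $v_{i_1}\cdots v_{i_d}\in K$, $i_1<\cdots<i_d$ and $1\le j\le d$. This is the usual triangulation of $|K|\times I$.
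\end{proof}

\begin{lema}\label{stellar}
Let $K^\sigma$ be the stellar subdivision of $K$ at a simplex $\sigma$ of positive dimension, and let $v\in\sigma$.
\begin{enumerate}
\item[(a)] $K_v\searrow K^\sigma$, where $v'$ plays the role of the barycenter of $\sigma$.
\item[(b)] Let $L$ be a subcomplex of $K$, with induced subdivision $L^\sigma$. If $K^\sigma\yields L^\sigma$, then $K\yields L$.
\end{enumerate}
\end{lema}
\begin{proof}
Let $K^+=K\cup v'\st_K(\sigma)$. By Lemma \ref{cone}, $K_v\searrow K^+$. The complex $K^\sigma$ consists of the simplices of $K^+$ which do not contain $\sigma$. The remaining ones are paired by $v'$, and this proves (a).

For (b), let $L^+=L\cup v'\st_L(\sigma)$ if $\sigma\in L$, and $L^+=L$ otherwise. Then $L^+\searrow L$ and $K^\sigma\cap L^+=L^\sigma$. The simplices of $K^+$ outside $K^\sigma\cup L^+$ are $\eta$ and $v'\eta$, for $\sigma\subseteq\eta\in K\sm L$. They are paired by $v'$, so $K\yields K^\sigma\cup L^+$.

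Now let $B$ be a blow-up of $K^\sigma$ which collapses to $L^\sigma$. Let $\widetilde B$ be the blow-up of $K^\sigma\cup L^+$ with the same new vertices. By Lemma \ref{fibres}(a), $\widetilde B\searrow B\cup L^+$. Since $B\cap L^+=L^\sigma$, we have $B\cup L^+\searrow L^+\searrow L$. Thus $K^\sigma\cup L^+\yields L$, and Lemma \ref{trans} applies.
\end{proof}

\begin{teo}\label{main}
Let $L$ be a subcomplex of $K$. The inclusion $L\hookrightarrow K$ is a simple homotopy equivalence if and only if $nK\searrow L$ for some $n$.
\end{teo}
\begin{proof}
If $nK\searrow L$, the inclusions of $L$ and of $K$ in $nK$ are both simple homotopy equivalences, and then so is $L\hookrightarrow K$.

Conversely, let $|K|=X_0,X_1,\ldots,X_r=|L|$ be a sequence as in Theorem \ref{whitehead}(a). Following Dierker and Lickorish, we claim that for each $i$ there are an integer $q$, a polyhedral collapse $|K|\times I^q\searrow Y$, and a PL homeomorphism $Y\to X_i$ which identifies $|L|\times 0$ with $|L|$. Suppose this holds for $i$. If $X_i\searrow X_{i+1}$, it holds for $i+1$ with the same $q$. If $X_{i+1}$ is obtained by attaching a ball to $X_i$ along a face $F$, then
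$$|K|\times I^{q+1}\searrow Y\times I\cong X_i\times I\searrow X_i\times 0\cup F\times I\cong X_{i+1}.$$
This proves the claim. Hence $|K|\times I^q\searrow|L|\times 0$ for some $q$.

Applying Lemma \ref{prism} $q$ times, we obtain a triangulation $P$ of $|K|\times I^q$ which contains $K$ as $K\times 0$ and satisfies $K\yields P$. By Theorem \ref{whitehead}(b), an iterated stellar subdivision of $P$ collapses to the induced subdivision of $L$. Undoing these subdivisions one at a time with Lemma \ref{stellar}(b), we get $P\yields L$. Therefore $K\yields L$.
\end{proof}

Taking $L$ to be a vertex, we obtain the following

\begin{coro}\label{contr}
A complex $K$ is contractible if and only if $nK$ is collapsible for some $n$, and then for all large $n$.
\end{coro}

\begin{coro}\label{types}
Two complexes $K$ and $L$ have the same simple homotopy type if and only if some multiple of $K$ collapses to a copy of an iterated barycentric subdivision of $L$.
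\end{coro}
\begin{proof}
The condition is clearly sufficient. Conversely, let $\varphi:\sd^rL\to K$ be a simplicial approximation of a simple homotopy equivalence. For large $m$, there is an injective map $j$ from the vertices of $\sd^rL$ to those of $mK$ with $\pi j=\varphi$. It defines a simplicial embedding. Since $\pi:mK\to K$ is a simple homotopy equivalence, so is $j$. By Theorem \ref{main}, $n(mK)=(nm)K$ collapses to the image of $j$ for some $n$.
\end{proof}

\section{Collapsible joins}

It is immediate from the definitions that $n(K*L)=nK*nL$. Since $nK$ is homotopy equivalent to $K$, the next result determines the possible homotopy types of the factors of a collapsible join.

\begin{teo}\label{join}
For any two complexes $K$ and $L$ the following are equivalent.
\begin{enumerate}
\item $nK*nL$ is collapsible for some $n$.
\item $K*L$ is contractible.
\item One of $K$, $L$ is acyclic, or all their reduced homology groups are finite and the orders of $\rH_i(K)$ and $\rH_j(L)$ are coprime for all $i,j$.
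\end{enumerate}
\end{teo}
\begin{proof}
Conditions (1) and (2) are equivalent by Corollary \ref{contr}. By the K\"unneth formula, (3) says that $K*L$ is acyclic. In that case $K$ or $L$ is connected, so $K*L$ is simply connected and hence contractible.
\end{proof}

\begin{ej}
Let $K$ triangulate the projective plane, and let $L$ triangulate the space obtained by attaching a disc to a circle by a map of degree $3$. For large $n$, the join $nK*nL$ is collapsible, although neither factor is acyclic. Similarly, if $K$ is acyclic and not simply connected, then $nK*nK$ is collapsible for large $n$, while $nK$ is not contractible.
\end{ej}

\begin{ej}
For joins of several factors, every monotone behaviour is possible. Let $\Gamma$ be a complex with vertices $1,\ldots,r$, and assign distinct primes to its maximal simplices. Let $d_i$ be the product of the primes of those which contain $i$, and let $K_i$ triangulate a Moore space $M(\mathbb{Z}/d_i,2)$. For a non-empty set $S$ of vertices, the join of the $K_i$ with $i\in S$ is contractible exactly when the corresponding $d_i$ have no common prime factor. So, for large $n$, the join of the $nK_i$ with $i\in S$ is collapsible if and only if $S\notin\Gamma$.
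\end{ej}

If one factor is simply connected, the other can be prescribed as a simplicial complex, and not only up to homotopy.

\begin{teo}\label{onefactor}
If $K$ is simply connected and $K*L$ is contractible, then $nK*L$ is collapsible for some $n$.
\end{teo}
\begin{proof}
It suffices to show that $K*L\yields *$ with no new vertex over $L$. Indeed, $nK*L$ is a blow-up of any such blow-up for large $n$. We proceed in steps, which are combined by Lemma \ref{trans}.

Fix a vertex $p$ of $K$ and a new vertex $q$, and let $M=(K*L)\cup qpL$. By Lemma \ref{cone}, $K*L\yields M$, duplicating only $p$. The complex $M$ is contractible, and the cone $N=qL$ and $K$ are complementary full subcomplexes of it. Let $f:|M|\to[0,1]$ be the simplicial map which is $0$ on $N$ and $1$ on $K$. Call a simplex of $M$ \textit{mixed} if it meets both $N$ and $K$.

Let $M'$ be obtained by subdividing stellarly all the mixed simplices $\alpha$, in order of decreasing dimension, at points $b(\alpha)$ with $f(b(\alpha))=1/2$. Each mixed simplex has a vertex in $K$. By Lemma \ref{stellar}(a), $M\yields M'$ with no new vertex over $N$. The simplices of $M'$ are
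$$\eta\, b(\alpha_1)\cdots b(\alpha_k)\qquad (k\ge 0),$$
where $\eta$ is a simplex of $N$ or of $K$, the $\alpha_i$ are mixed, and $\eta\subset\alpha_1\subsetneq\cdots\subsetneq\alpha_k$. Thus $M'=R\cup C$, where $R$ consists of the simplices with $\eta\in N$ and $C$ of those with $\eta\in K$. The intersection $A=R\cap C$ triangulates $f^{-1}(1/2)$.

For a fixed chain $\alpha_1\subsetneq\cdots\subsetneq\alpha_k$ with $k\ge1$, the corresponding simplices of $R$ are paired by any vertex of $\alpha_1$ which lies in $N$. Removing them in order of decreasing $k$ shows that $R\searrow N$. In the same way $C\searrow K$, so $C$ is simply connected. On the other hand,
$$|A|\cong(|K|\times|L|)\cup(\{p\}\times|qL|).$$
For each component $L_i$ of $L$, the fundamental group of $|K|\times|L_i|$ is carried by $\{p\}\times|L_i|$, which is coned off in $|A|$. By van Kampen's theorem, $A$ is simply connected. Moreover $H_*(C,A)=H_*(M',R)=0$, because $M'$ and $R$ are contractible. Hence $A\hookrightarrow C$ is a homotopy equivalence between simply connected complexes, and so it is simple. By Theorem \ref{main}, $mC\searrow A$ for some $m$.

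Finally, let $B$ be the blow-up of $M'$ with $m-1$ new vertices over each vertex of $C$. It has no new vertex over $N$. By Lemmas \ref{fibres}(a) and \ref{basic}(b),
$$B\searrow R\cup mC\searrow R\searrow N\searrow *.\qedhere$$
\end{proof}

The hypothesis on the fundamental group cannot be dropped. To see this we use an obstruction which will also be needed in the next section. It is a version, with local coefficients, of the discrete Morse inequalities \cite{For}. The idea of detecting non-collapsibility in the complement of a small subcomplex is classical (see \cite{LM,BCC}).

Let $N$ be a subcomplex of $M$ and let $U=M\sm N$. A \textit{local system} $\rho$ on $U$ consists of an abelian group $G$ and automorphisms $\rho_{\sigma,\tau}$ of $G$, for $\tau\subseteq\sigma$ in $U$, such that $\rho_{\tau,\eta}\rho_{\sigma,\tau}=\rho_{\sigma,\eta}$. The chain complex $C_*(U;\rho)$ has a copy of $G$ for each simplex of $U$, and its boundary is
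$$\partial(g\sigma)=\sum_{\tau\in U}[\sigma:\tau]\,\rho_{\sigma,\tau}(g)\,\tau,$$
where $[\sigma:\tau]$ is the usual incidence number. For $N=\{\emptyset\}$ this gives the ordinary homology of $M$ with local coefficients. In general $\rho$ need not extend over $N$.

\begin{lema}\label{obstruction}
Suppose that $M$ is collapsible. If $N$ has no $i$-simplices, then $H_{i+1}(U;\rho)=0$. If $G=\mathbb{Q}$, then $\dim H_{i+1}(U;\rho)\le f_i(N)$.
\end{lema}
\begin{proof}
Collapse $M$ to a vertex $w$, and then remove the pair $\emptyset\subset w$. This gives a filtration of $C_*(U;\rho)$ with one quotient for each removed pair $\tau\subset\sigma$. If both simplices are in $N$, the quotient is zero. If both are in $U$, it is acyclic, since $\rho_{\sigma,\tau}$ is an isomorphism. Otherwise $\tau\in N$ and $\sigma\in U$, and the quotient is a copy of $G$ in degree $\dim\tau+1$. Each simplex of $N$ occurs in only one pair, and the result follows.
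\end{proof}

Now let $N_0$ be a subcomplex of $K$, let $\rho$ be a local system on $K\sm N_0$, and let $\ell=\dim L$. The set $U=(K*L)\sm(N_0*L)$ consists of the simplices $\sigma\tau$ with $\sigma\in K\sm N_0$ and $\tau\in L$. Pull back $\rho$ to $U$ by $\sigma\tau\mapsto\sigma$. Up to a shift by one, $C_*(U;\rho)$ is the tensor product of $C_*(K\sm N_0;\rho)$ and the augmented chain complex of $L$. The K\"unneth formula gives an injection
\begin{equation}\label{kunneth}
H_i(K\sm N_0;\rho)\otimes\rH_\ell(L)\hookrightarrow H_{i+\ell+1}(U;\rho).
\end{equation}
Note that $\rH_\ell(L)$ is a free abelian group.

\begin{prop}\label{rigid}
Let $L$ be a complex of dimension $\ell$ with $\rH_\ell(L)\neq0$. If $K*L$ is collapsible, then $K$ is contractible.
\end{prop}
\begin{proof}
By the K\"unneth formula, $K$ is acyclic. Take $N_0=\{\emptyset\}$. Since $N_0*L=L$ has no $(\ell+1)$-simplices, Lemma \ref{obstruction} and \eqref{kunneth} show that $H_1(K;\rho)=0$ for every local system $\rho$. Hence every connected covering of $K$ has trivial first homology group. For the covering associated to a cyclic subgroup of $\pi_1(K)$, that group is the subgroup itself. Therefore $\pi_1(K)=0$ and $K$ is contractible.
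\end{proof}

For instance, if $K$ is acyclic and not simply connected, then $nK*S^0$ is never collapsible, although $nK*nS^0$ is collapsible for large $n$.

\section{Suspensions}

In this section we construct explicit non-collapsible complexes whose suspensions are collapsible. The construction is independent of Theorem \ref{main}. The idea is to give a wedge of Dunce hats enough room to collapse any one of them, but not all. In a suspension, the two cones can then make different choices.

Let $D$ be a triangulation of the Dunce hat, obtained from a triangulated triangle $\Delta$ by identifying its sides according to the word $aaa^{-1}$. The three corners become a vertex $v$. The simplices in the image of $\partial\Delta$ are called \textit{singular}, and every other simplex lifts uniquely to $\Delta$. The first part of the next lemma is a variant of Zeeman's collapse of $D\times I$ \cite{Zee}.

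\begin{lema}\label{hat}
\begin{enumerate}
\item[]
\item[(a)] The duplication $D_v$ collapses to $v$.
\item[(b)] There is a local system $\rho$ on $D\sm\{\emptyset,v\}$, with group $\mathbb{Q}$, whose second homology group is non-zero.
\end{enumerate}
\end{lema}
\begin{proof}
The link $\Lambda$ of $v$ consists of two disjoint cycles joined by an arc, one piece for each corner of $\Delta$. Let $\Lambda_0$ be one of the cycles and let $\Lambda_1$ be the union of the arc and the other cycle. They meet in a single vertex $x$, which has degree one in $\Lambda_1$. The edge $vx$ is singular.

In $D_v$, remove the pairs $v'\eta\subset vv'\eta$ for $\eta\in\Lambda\sm\Lambda_1$, and the pairs $v\eta\subset vv'\eta$ for $\eta\in\Lambda\sm\Lambda_0$. Then remove the pair $vv'\subset vv'x$. The result is the complex obtained from $D$ by replacing $v\Lambda$ with $v\Lambda_0\cup v'\Lambda_1$. Its triangles and edges correspond to those of $D$, except that $vx$ has been split into $vx$ and $v'x$. The edge $v'x$ is free, and each non-singular edge still lies in exactly two triangles. The triangles of $\Delta$ are connected to each other through interior edges, so they can all be collapsed, starting from $v'x$. What remains is a contractible graph, which collapses to $v$.

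For (b), give weight $1$ to the two sides of $\Delta$ labelled $a$ and weight $2$ to the side labelled $a^{-1}$. Let $\tau\subseteq\sigma$ be simplices different from $\emptyset$ and $v$. If $\tau$ is singular and $\sigma$ is not, the corresponding face of the lift of $\sigma$ lies in exactly one side of $\Delta$. In this case let $\rho_{\sigma,\tau}$ be multiplication by the weight of that side. In all other cases let $\rho_{\sigma,\tau}$ be the identity. This is a local system. The sum of all the triangles, oriented coherently in $\Delta$, is a non-zero cycle: the non-singular edges cancel, and each singular edge has coefficient $\pm(1+1-2)=0$. There are no $3$-chains, so this cycle is not a boundary.
\end{proof}

\begin{defi}
Let $m,s\ge1$ and let $W$ be the wedge at $v$ of $m$ copies $D_1,\ldots,D_m$ of $D$. For new vertices $v_1,\ldots,v_s$, define
$$K_{m,s}=W\cup v_1\st_W(v)\cup\cdots\cup v_s\st_W(v).$$
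For $J\subseteq\{1,\ldots,m\}$, let $W_J$ be the union of $v$ and the $D_i$ with $i\in J$.
\end{defi}

The complex $K_{m,s}$ has dimension $3$. It collapses to $W$, so it is contractible.

\begin{lema}\label{choice}
If $|J|\ge m-s$, then $K_{m,s}\searrow W_J$.
\end{lema}
\begin{proof}
Choose distinct indices $j(i)\in\{1,\ldots,s\}$ for $i\notin J$. As in Lemma \ref{cone}, we collapse each cone $v_{j(i)}\st_W(v)$ until the link of $v_{j(i)}$ is $\st_{D_i}(v)$, and we collapse away the other vertices $v_j$. The result is a wedge of $W_J$ with copies of $D_v$. Now apply Lemma \ref{hat}(a).
\end{proof}

\begin{prop}\label{criterion}
Let $L$ be a complex of dimension $\ell$.
\begin{enumerate}
\item[(a)] Suppose that $L$ has collapsible subcomplexes $L_1,\ldots,L_m$ such that every simplex of $L$ lies in at least $m-s$ of them. Then $K_{m,s}*L\searrow vL$. In particular $K_{m,s}*L$ is collapsible.
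\item[(b)] If $K_{m,s}*L$ is collapsible, then $m\cdot\operatorname{rank}\rH_\ell(L)\le s\, f_\ell(L)$.
\item[(c)] $K_{m,s}$ is collapsible if and only if $m\le s$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $K=K_{m,s}$. For $\tau\in L$, including $\tau=\emptyset$, let $J(\tau)=\{i\mid\tau\in L_i\}$. Go through the simplices $\tau$ in order of decreasing dimension, and perform the collapse $K\searrow W_{J(\tau)}$ of Lemma \ref{choice} on the simplices $\sigma\tau$. These are legitimate collapses. Indeed, if $\tau'\supsetneq\tau$, the simplices $\sigma'\tau'$ still present have $\sigma'\in W_{J(\tau')}\subseteq W_{J(\tau)}$, so none of them contains a simplex that is being removed. We arrive at
$$vL\cup(D_1*L_1)\cup\cdots\cup(D_m*L_m).$$
Next, go through the simplices $\sigma\in D_i\sm\{\emptyset,v\}$ in order of decreasing dimension. When $\sigma$ is reached, its link is $L_i$, so it can be removed by Lemma \ref{basic}(c). This leaves $vL$ and proves (a).

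For (b), let $T\subseteq K$ be the tree with edges $vv_1,\ldots,vv_s$. Lemma \ref{hat}(b) gives a local system on $W\sm\{\emptyset,v\}$ whose second homology has dimension at least $m$, because this set is the disjoint union of the sets $D_i\sm\{\emptyset,v\}$. Pull it back to a local system $\rho$ on $K\sm T$ by the retraction $v_j\mapsto v$. The collapse $K\searrow W\cup T$ which removes the pairs $v_j\eta\subset vv_j\eta$, for $\emptyset\neq\eta\in\lk_W(v)$, involves only simplices outside $T$. As in the proof of Lemma \ref{obstruction}, it does not change the homology. Hence
$$\dim H_2(K\sm T;\rho)\ge m.$$
Let $U=(K*L)\sm(T*L)$. By \eqref{kunneth} and Lemma \ref{obstruction},
$$m\cdot\operatorname{rank}\rH_\ell(L)\le\dim H_{\ell+3}(U;\rho)\le f_{\ell+2}(T*L)=s\,f_\ell(L).$$

Finally, if $K$ is collapsible, Lemma \ref{obstruction} gives $m\le f_1(T)=s$. The converse is Lemma \ref{choice} with $J=\emptyset$.
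\end{proof}

\begin{teo}\label{susp}
For every $k\ge 0$, the $k$-fold suspension of $K_{m,s}$ is collapsible if and only if $m\le 2^ks$.
\end{teo}
\begin{proof}
The case $k=0$ is Proposition \ref{criterion}(c). For $k\ge1$, the suspension is $K_{m,s}*O_k$, where $O_k$ is the join of $k$ copies of $S^0$. This is a sphere with $2^k$ maximal simplices, so the inequality is necessary by Proposition \ref{criterion}(b).

Note that $O_k$ with one maximal simplex $F$ removed is collapsible. This is clear for $k=1$. For $k>1$, the link of a vertex of $F$ is collapsible by induction and its deletion is a cone, so Lemma \ref{basic}(c) applies. If $m\le2^ks$, choose maximal simplices $F_1,\ldots,F_m$ of $O_k$ so that none is chosen more than $s$ times. The complexes $L_i=O_k\sm\{F_i\}$ satisfy the hypothesis of Proposition \ref{criterion}(a).
\end{proof}

In particular, the complex $K_{2^k+1,1}$ becomes collapsible after $k+1$ suspensions and no sooner.

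\begin{teo}\label{every}
For every complex $L$ there is a contractible, non-collapsible complex $K$ of dimension $3$ such that $K*L$ is collapsible.
\end{teo}
\begin{proof}
Cover $L$ by $m\ge2$ closed simplices, allowing repetitions, and take $K=K_{m,m-1}$. The result follows from parts (a) and (c) of Proposition \ref{criterion}.
\end{proof}

\begin{ej}\label{small}
Let $D$ be a triangulation of the Dunce hat with $8$ vertices. The complex $K=K_{2,1}$ is a wedge of two Dunce hats with the common vertex duplicated. It has $16$ vertices and is not collapsible. It collapses to each of $D_1$, $D_2$ and $D_1\cup D_2$. Therefore its suspension $aK\cup bK$ collapses to the wedge of cones $aD_1\cup bD_2$, and then to $av\cup bv$. So $K*S^0$ is a collapsible join of dimension $4$ with no collapsible factor.
\end{ej}

\begin{obs}
Theorem I of Goodrick's note \cite{Goo} asserts, in the case of no subdivision, that $K*S^0\searrow L*S^0$ only if $K\searrow L$. Example \ref{small}, with $L=v$, shows that this assertion is incorrect.
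\end{obs}

The dimension in Example \ref{small} is the smallest possible.

\begin{prop}
If $K*L$ is collapsible and has dimension at most $3$, then $K$ or $L$ is collapsible.
\end{prop}
\begin{proof}
We have $\dim K+\dim L\le2$. If both dimensions are at most $1$, the homology groups are free, so one factor is acyclic and hence a tree.

Otherwise we may assume that $\dim K=2$ and that $L$ is discrete with at least two points. Then $K$ is acyclic. Collapse triangles of $K$ as long as possible. If none remains, we reach a tree and $K$ is collapsible. If some remain, they generate a subcomplex $E$ in which every edge lies in at least two triangles. Then every triangle of $E*L$ lies in at least two of its tetrahedra. No tetrahedron of $E*L$ can be the first one removed in a collapse of the $3$-dimensional complex $K*L$, and this is a contradiction.
\end{proof}

\begin{obs}
The integer $n$ in Corollary \ref{contr} cannot be bounded in terms of the dimension. Let $W$ be the wedge of $m$ Dunce hats, and let $N\subseteq nW$ be the simplex spanned by the copies of $v$. The collapse $nW\searrow W\cup N$ of Lemma \ref{fibres}(a) involves only simplices outside $N$. So the proof of Proposition \ref{criterion}(c) shows that $nW$ can be collapsible only if $m\le\binom n2$. Compare the $2$-complexes of \cite{AB} whose product with a given cube is not collapsible.
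\end{obs}

\section{Finite spaces}

We finish by translating Theorem \ref{main} to finite spaces. Recall that adding a beat point does not change the homotopy type, and that any finite space is obtained from a strong deformation retract of it by adding beat points \cite{Sto,BM3}. The next result says that, up to subdividing the target, these are the only expansions needed.

\begin{teo}\label{finite}
Let $X$ and $Y$ be finite $T_0$-spaces.
\begin{enumerate}
\item[(a)] $X$ and $Y$ are simply equivalent if and only if $X$ is a strong deformation retract of a finite $T_0$-space which collapses to $\sd^rY$ for some $r$.
\item[(b)] $X$ is homotopically trivial if and only if it is a strong deformation retract of a collapsible finite $T_0$-space.
\end{enumerate}
\end{teo}
\begin{proof}
In both cases the condition is sufficient, by Theorem \ref{bm}. For the converse, let $X_n=\xx(n\kk(X))$ and let $h:X_n\to X$ be the order preserving map $h(\sigma)=\max\pi(\sigma)$. Let $Z$ be the non-Hausdorff mapping cylinder of $h$ \cite{BM1}. This is the disjoint union of $X_n$ and $X$, with their own orders and with $\sigma<x$ when $h(\sigma)\le x$. The retraction $Z\to X$ which extends $h$ is order preserving and greater than or equal to the identity. So $X$ is a strong deformation retract of $Z$.

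Remove the points of $X$ from $Z$ following a linear extension of the order of $X$. When $x$ is reached, the points below it form the space $\xx(n\kk(U_x))$. The complex $n\kk(U_x)$ is a cone with apex $x$, and the inequalities $\sigma\le\sigma\cup\{x\}\ge\{x\}$ show that its face poset is contractible. Thus $x$ is a weak point, and $Z\searrow X_n$.

If $X$ and $Y$ are simply equivalent, then $X_n\searrow\sd^rY$ for some $n$ and $r$, by Corollary \ref{types} and Theorem \ref{bm}. If $X$ is homotopically trivial, then some $X_n$ is collapsible, by Corollary \ref{contr} and Theorem \ref{bm}.
\end{proof}

Removing a weak point induces a collapse of the associated complexes, but removing a $\gamma$-point in general does not \cite{BM2}. This difference disappears after adding beat points. Given $x\in X$, let $X(x,n)$ be the space obtained by replacing each point other than $x$ with a chain of $n$ points. It is obtained from $X$ by adding beat points.

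\begin{coro}
A point $x\in X$ is a $\gamma$-point if and only if, for some $n$,
$$\kk(X(x,n))\searrow\kk(X(x,n)\sm\{x\}).$$
\end{coro}
\begin{proof}
A complex collapses to the deletion of a vertex if and only if the link of that vertex is collapsible \cite[Lemma 3.5]{BM2}. The link of $x$ in $\kk(X(x,n))$ is $n\kk(\hat C_x)$. By Corollary \ref{contr}, it is collapsible for some $n$ if and only if $\hat C_x$ is homotopically trivial.
\end{proof}

\end{document}
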